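\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Str}{\mathbf{Str}}

\title{A short proof of the horizontal Chern-Gauss-Bonnet formula on totally geodesic foliations}
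\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baudoin, Grong and Vega-Molino used a hypoelliptic heat kernel to express the Euler characteristic of certain foliated manifolds through horizontal curvature. We show that their integrand, once its normalizing constant is corrected, is at every point the Euler form of a metric connection. The proof consists of one curvature computation and Wick's formula.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of the main theorem of Baudoin, Grong and Vega-Molino \cite{BGV}, with its normalizing constant corrected:

\begin{theorem}\label{main}
Let $(\M,g)$ be a compact, connected, oriented Riemannian manifold of dimension $n+m$, carrying a foliation with totally geodesic leaves of dimension $m$ for which $g$ is bundle-like. Suppose that the orthogonal complement $\calH$ of the leaves is bracket-generating, and that for some $\ve>0$ the Bott connection $\nabla$ and the tensor $J$ of \eqref{Jdef} satisfy
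\begin{equation}\label{hyp}
(\nabla_vJ)_w=-\frac1{2\ve}[J_v,J_w],\qquad v,w\in T_x\M,\ x\in\M .
\end{equation}
\begin{itemize}
\item The Euler characteristic $\chi(\M)$ vanishes unless both $n$ and $m$ are even.
\item When both are even,
\begin{equation}\label{formula}
\chi(\M)=\int_\M\hat\omega^\ve_\calH\wedge\left[\det\left(\frac{\scrT}{\sinh\scrT}\right)^{1/2}\right]_m .
\end{equation}
\end{itemize}
\end{theorem}

The tensor $\scrT$ and the bracket $[\,\cdot\,]_m$ are those of \cite{BGV} and are recalled in section 2. As in that paper, $\hat\omega^\ve_\calH=\calK\,e_\calH$, where $e_\calH$ is the Euler form of the connection $\nabla+\frac1\ve J$ on $\calH$ and $\calK>0$ is a constant computed from $J$ at any one point. Our value of $\calK$ is \eqref{Kdef}. It is not the value printed in \cite[Proposition 4.6]{BGV}, and \emph{with the printed value the formula is false}: on $\mathbb{CP}^3$ it gives $\frac{32}{3}\zeta(3)$ instead of $4$ (Example \ref{twistor}). Nothing is lost by the correction. Since $\calK>0$, Theorem \ref{main} shows that \eqref{formula} holds with a different constant if and only if $\chi(\M)=0$, so it contains every case in which the printed formula is true.

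The only earlier argument we know is that of \cite{BGV}. It passes through a sub-Laplacian on forms, its self-adjointness, a McKean-Singer theorem, a Brownian Chen series parametrix and the heat kernel of a Carnot group. We use none of these, and we make no claim about heat kernels. We start from the classical Chern-Gauss-Bonnet theorem, whose integrand involves the curvature of the leaves, and convert that curvature into $\scrT$. Wick's formula shows that the Euler form of the leaves is a Gaussian average of the polynomial $A\mapsto\det\scrT(A)$ on $\so(\calH)$. The bracket in \eqref{formula} is another average of the same polynomial. The polynomial is a square and is the same at all points, so the two averages differ by a positive constant factor.

Several ingredients come from earlier work. The formula for $\scrT$, the step two property and Lemma \ref{geom}(c) can be read from \cite[Corollary 2.5, Lemma A.2]{BGV}; we prove them again. The curvature of the leaves was computed for H-type foliations with a parallel Clifford structure in \cite[Theorem 3.6]{BGRV}. Our auxiliary connection $D$ has parallel torsion, skew-symmetric after a vertical rescaling, and submersions of this kind are studied by Cleyton, Moroianu and Semmelmann \cite{CMS}. Counting horizontal degrees in characteristic forms is the method of the Bott and Pasternack vanishing theorems, see \cite{JN}. Writing an Euler form as a Gaussian mean of determinants is a known device, see Adler-Taylor \cite{AT}, Nicolaescu \cite{Nic} and Nicolaescu-Savale \cite{NS}. Lemma \ref{levy} is due to L\'evy \cite{Levy}.

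Section 2 fixes the notation and contains the curvature computation. Section 3 treats the leaves, and section 4 completes the proof. The appendices are not used in the proof. The first gives the counterexample, and the second gives a version of \eqref{formula} whose constant is simply $(2\pi)^{-m}$.

\section{Preliminaries}

The hypotheses of Theorem \ref{main} are in force throughout.

\subsection{Totally geodesic foliations}

Let $\calV$ be the tangent bundle of the leaves. We take local $g$-orthonormal frames $X_1,\dots,X_n$ of $\calH$ and $Z_1,\dots,Z_m$ of $\calV$ that together are positively oriented, and put $dx_\calH=X_1^*\wedge\dots\wedge X_n^*$ and $dx_\calV=Z_1^*\wedge\dots\wedge Z_m^*$.

We use the following standard properties of the Bott connection. It preserves $g$, $\calH$ and $\calV$, and its torsion is $T(X,Y)=-\pi_\calV[\pi_\calH X,\pi_\calH Y]$. For $X$ horizontal and $Z$ vertical, $\nabla_XZ=\pi_\calV[X,Z]$. On $\calH$ it is the pullback of the Levi-Civita connection of a local space of leaves, so its curvature satisfies
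\begin{equation}\label{basic}
R(u,\cdot)|_\calH=0,\qquad u\in\calV .
\end{equation}

We extend elements of $\so(\calH)$ by zero on $\calV$, write $A_{ij}=\langle AX_i,X_j\rangle$, and use the invariant inner product $\langle A,B\rangle=-\frac12\tr AB=\sum_{i<j}A_{ij}B_{ij}$. The identity
\begin{equation}\label{Jdef}
\langle J_zv,w\rangle=\langle z,T(v,w)\rangle
\end{equation}
defines a one-form $z\mapsto J_z$ with values in $\so(\calH)$, which vanishes for horizontal $z$. Every connection $\nabla+tJ$ preserves $g$ and the splitting, and agrees with $\nabla$ on the bundle $\calV$. We need two of them,
\[
\hat\nabla^\ve=\nabla+\frac1\ve J\qquad\text{and}\qquad D=\nabla+\frac1{2\ve}J .
\]
Let $\hat R^\ve$ be the curvature of $\hat\nabla^\ve$. For $u,v\in\calV$ put
\[
h(u,v)=\langle J_u,J_v\rangle,\qquad S(u,v)=-\frac1{2\ve}[J_u,J_v].
\]

\begin{lemma}\label{geom}
Let $u,v,w,z$ be vertical vectors.
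\begin{enumerate}[\rm (a)]
\item $DJ=0$.
\item $h$ is a positive definite metric on $\calV$, preserved by $\nabla$.
\item $\hat R^\ve(u,\cdot)|_\calH=0$.
\item $h(R(u,v)z,w)=\langle S(u,v),S(w,z)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any tangent vectors $a,b$, the vector $J_ab$ is horizontal. Hence $(D_aJ)_b=(\nabla_aJ)_b+\frac1{2\ve}[J_a,J_b]=0$, which is (a).

It follows that $DT=0$, so the values of $T$ span a $D$-parallel subbundle $\calV'\subset\calV$. For horizontal $X,Y$ and vertical $Z$ we have $\pi_\calV[X,Y]=-T(X,Y)$ and $\pi_\calV[X,Z]=D_XZ$. Thus $[X,\cdot\,]$ preserves the sections of $\calH\oplus\calV'$, and the bracket-generating condition forces $\calV'=\calV$. By \eqref{Jdef}, $J$ is then injective on $\calV$. Together with (a) this gives (b).

By \eqref{hyp}, the curvature of $\nabla+tJ$ is
\begin{align*}
R_t(a,b)&=R(a,b)+t\big((\nabla_aJ)_b-(\nabla_bJ)_a+J_{T(a,b)}\big)+t^2[J_a,J_b]\\
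&=R(a,b)+tJ_{T(a,b)}+t\big(t-\tfrac1\ve\big)[J_a,J_b].
\end{align*}
When $a$ is vertical, only the last term acts on $\calH$, by \eqref{basic}. Taking $t=\frac1\ve$ gives (c). For $t=\frac1{2\ve}$, the curvature annihilates the parallel tensor $J$, which means that
\begin{equation}\label{triple}
J_{R(u,v)z}=[R_t(u,v),J_z]=-\frac1{4\ve^2}[[J_u,J_v],J_z].
\end{equation}
The inner product of this identity with $J_w$ is (d).
\end{proof}

\subsection{Euler forms}

Consider an oriented Euclidean vector bundle of even rank with a metric connection of curvature $R'$. Its \emph{Euler form} is $\Pf(\Omega/2\pi)$, where $\Omega_{ab}=\langle R'(\cdot,\cdot)e_b,e_a\rangle$ in a positive orthonormal frame. The classical Chern-Gauss-Bonnet theorem \cite[Appendix C and Corollary 11.12]{MS} states that on a closed oriented manifold of even dimension, \emph{for any metric on the tangent bundle and any connection preserving it, the integral of the Euler form is the Euler characteristic}. This is the only global result we need, apart from $\chi=0$ in odd dimension.

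For $n,m$ even, let $e_\calH$ and $e_\calV$ be the Euler forms of $(\calH,g,\hat\nabla^\ve)$ and $(\calV,h,\nabla)$. Like $dx_\calH$ and $dx_\calV$, they change sign when both local orientations are reversed. The product of any two of these forms is therefore globally defined.

\subsection{The tensor $\scrT$ and supertraces}

For horizontal $X,Y$, let $\scrT(X,Y)=\hat R^\ve(X,Y)|_\calV=R(X,Y)|_\calV$. Recall that $T$ has vertical values and vanishes when an argument is vertical. With \eqref{basic}, this reduces the first Bianchi identity to $\scrT(X,Y)u=(\nabla_uT)(X,Y)$ for $u\in\calV$. So if $\scrT(A)=\sum_{i<j}A_{ij}\scrT(X_i,X_j)$ for $A\in\so(\calH)$, then \eqref{hyp} gives
\begin{equation}\label{TS}
\langle\scrT(A)u,v\rangle=\langle A,S(u,v)\rangle,\qquad u,v\in\calV .
\end{equation}
Let $m$ be even. Since $\scrT(A)$ is skew-symmetric,
\[
P(A):=\det\scrT(A)=\big(\Pf\scrT(A)\big)^2\ge0 .
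\]

An endomorphism $B$ of $\calV_x$ acts on $\wedge\calV_x^*$ as the derivation $\widetilde B=\sum_{r,s}\langle BZ_r,Z_s\rangle\,Z_r^*\wedge\iota_{Z_s}$. Let $\Str$ denote the trace on even forms minus the trace on odd forms. Then $\Str e^{t\widetilde B}=\det(1-e^{tB})=t^m\det B+O(t^{m+1})$, that is,
\begin{equation}\label{str}
\Str\widetilde B^{\,k}=0\quad(k<m),\qquad\Str\widetilde B^{\,m}=m!\det B .
\end{equation}
Let $f$ be a power series in the variables $A_{ij}$, $i<j$, with homogeneous part $f_m$ of degree $m$. Substitute the derivation attached to $\scrT(X_i,X_j)$ for $A_{ij}$ and set
\[
[f(\scrT)]_m=\Str f_m(\widetilde\scrT)\,dx_\calV .
\]
This is the $m$-form part, as it arises in the proof of \cite[Proposition 4.6]{BGV}. The order of the factors does not matter: the operators $\widetilde B$ form a Lie algebra, so by \eqref{str}, polarization and induction, any product of fewer than $m$ of them has supertrace zero. Formula \eqref{str} also shows that for $C\in\so(\calH_x)$,
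\begin{equation}\label{bracket}
f_m(A)=\frac{\langle C,A\rangle^m}{m!}\quad\Longrightarrow\quad[f(\scrT)]_m=P(C)\,dx_\calV .
\end{equation}

\section{Euler form of the leaves}

Let $n,m$ be even and fix $x\in\M$. Let $G$ be a standard Gaussian vector in the Euclidean space $\so(\calH_x)$. Determinants of $h$ are taken in a $g$-orthonormal basis.

\begin{proposition}\label{leaf}
The restriction of $e_\calV$ to $\calV_x$ is $\det(2\pi h)^{-1/2}\,\E[P(G)]\,dx_\calV$.
\end{proposition}

\begin{proof}
Choose a positive $h$-orthonormal basis $w_1,\dots,w_m$ of $\calV_x$, and define Gaussian one-forms on $\calV_x$ by
\[
\theta_r(u)=\langle\scrT(G)w_r,u\rangle=\langle G,S(w_r,u)\rangle .
\]
The invariance of the inner product, the Jacobi identity and Lemma \ref{geom}(d) give
\begin{align*}
\E[\theta_r\wedge\theta_s](u,v)&=\langle S(w_r,u),S(w_s,v)\rangle-\langle S(w_r,v),S(w_s,u)\rangle\\
&=\tfrac1{4\ve^2}\big\langle J_{w_r},\,[J_u,[J_{w_s},J_v]]-[J_v,[J_{w_s},J_u]]\big\rangle\\
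&=\tfrac1{4\ve^2}\big\langle J_{w_r},\,[J_{w_s},[J_u,J_v]]\big\rangle
=h(R(u,v)w_s,w_r).
\end{align*}
So $\E[\theta_r\wedge\theta_s]$ is the curvature form $\Omega_{rs}$ of $(\calV,h,\nabla)$, restricted to $\calV_x$.

Wick's formula states that the mean of a product of centered, jointly Gaussian variables is the sum, over all pairings, of the products of the covariances. Apply it to the coefficients of $\theta_1\wedge\dots\wedge\theta_m$. Moving paired one-forms next to each other produces the sign of the pairing, so
\[
\E[\theta_1\wedge\dots\wedge\theta_m]=\Pf\big(\E[\theta_r\wedge\theta_s]\big)=\Pf(\Omega)|_{\calV_x}.
\]
On the other hand, $dx_\calV(w_1,\dots,w_m)=(\det h)^{-1/2}$, so that $\theta_1\wedge\dots\wedge\theta_m=(\det h)^{-1/2}P(G)\,dx_\calV$. Dividing by $(2\pi)^{m/2}$ finishes the proof.
\end{proof}

\section{Horizontal Chern-Gauss-Bonnet formula}

We keep $n,m$ even and $x$ fixed, and write $F(A)=\det(A/\sinh A)^{1/2}$. If $A\in\so(\calH_x)$ has eigenvalues $\pm i\lambda_1,\dots,\pm i\lambda_{n/2}$, then $F(iA)=\prod_j\lambda_j/\sinh\lambda_j$.

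\begin{lemma}\label{levy}
There is a random vector $L$ in $\so(\calH_x)$ with $\E[e^{i\langle L,A\rangle}]=F(iA)$. It has a density and moments of all orders.
\end{lemma}

\begin{proof}
Let $\xi_k,\eta_k$, $k\ge1$, be independent standard Gaussian vectors in $\calH_x$. Define $L$ by the series $\langle L,A\rangle=\sum_k\langle A\xi_k,\eta_k\rangle/(\pi k)$, which converges in mean square. Since $\E[e^{i\langle A\xi_k,\eta_k\rangle}]=\E[e^{-|A\xi_k|^2/2}]=\prod_j(1+\lambda_j^2)^{-1}$, Euler's product for $\sinh$ gives
\[
\E[e^{i\langle L,A\rangle}]=\prod_j\prod_{k\ge1}\Big(1+\frac{\lambda_j^2}{\pi^2k^2}\Big)^{-1}=F(iA).
\]
This function decays exponentially, so $L$ has a density. It is smooth at $0$, so $L$ has all moments.
\end{proof}

Comparing Taylor coefficients gives $F_m(A)=\E[\langle L,A\rangle^m]/m!$. By \eqref{bracket} and linearity,
\begin{equation}\label{Fbracket}
[F(\scrT)]_m=\E[P(L)]\,dx_\calV .
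\end{equation}
Now $P$ is a nonnegative polynomial, and both $G$ and $L$ have densities. Hence $\E[P(G)]$ and $\E[P(L)]$ are both positive unless $P\equiv0$. We define
\begin{equation}\label{Kdef}
\hat\omega^\ve_\calH=\calK\,e_\calH,\qquad
\calK=\frac1{\sqrt{\det(2\pi h)}}\,\frac{\E[P(G)]}{\E[P(L)]}>0 .
\end{equation}
If $P\equiv0$ the constant plays no role, and we take $\calK=1$. By \eqref{TS}, the number $\calK$ depends only on $g$ and $J$ at $x$, because $\ve$ cancels in the quotient. Parallel transport for $D$ preserves $g$, the splitting and $J$, and $\M$ is connected. So $\calK$ does not depend on $x$.

\begin{proof}[Proof of Theorem \ref{main}]
If $n+m$ is odd, then $\chi(\M)=0$ by Poincar\'e duality. Otherwise we apply the Chern-Gauss-Bonnet theorem to $\hat\nabla^\ve$ and the metric $g|_\calH\oplus h$, which it preserves by Lemma \ref{geom}(b). The curvature matrix is block diagonal, with blocks of sizes $n$ and $m$. If these are odd, its Pfaffian vanishes and $\chi(\M)=0$.

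If they are even, the Euler form is $e_\calH\wedge e_\calV$. By Lemma \ref{geom}(c), $e_\calH$ is a multiple of $dx_\calH$, so only the restriction of $e_\calV$ to $\calV$ contributes to this product. Proposition \ref{leaf}, \eqref{Fbracket} and \eqref{Kdef} give, at every point,
\[
e_\calH\wedge e_\calV=\frac{\E[P(G)]}{\sqrt{\det(2\pi h)}}\;e_\calH\wedge dx_\calV=\hat\omega^\ve_\calH\wedge[F(\scrT)]_m .
\]
Integrating over $\M$ proves \eqref{formula}.
\end{proof}

\appendix

\section{Appendices}

\subsection{The normalizing constant}

In the frame $X_1,\dots,X_n$ we have
\[
e_\calH=\frac{(-1)^{n/2}}{(8\pi)^{n/2}(n/2)!}\sum_{\sigma,\tau\in\mathfrak S_n}\epsilon(\sigma)\epsilon(\tau)\prod_{i\text{ odd}}\big\langle\hat R^\ve(X_{\sigma(i)},X_{\sigma(i+1)})X_{\tau(i)},X_{\tau(i+1)}\big\rangle\,dx_\calH .
\]
In \cite[Proposition 4.6]{BGV} the same sum appears (the proof there shows that the product runs over odd $i$), with coefficient
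\[
\frac{(-1)^{n/2}\,m!}{2^{n/2}(n/2+m)!}\cdot\frac{2^m\,\calI}{(2\pi)^{n/2+m}},\qquad\calI=\int_{\calV_x}F(iJ_z)\,dz .
\]
The form printed there is thus $\calK_0\,e_\calH$, with $\calK_0=2^{n/2}\pi^{-m}\binom{n/2+m}{m}^{-1}\calI$.

\begin{example}[Twistor fibrations]\label{twistor}
Consider
\[
\mathbb{CP}^{2d+1}=\mathrm{Sp}(d+1)/(\mathrm U(1)\times\mathrm{Sp}(d))\longrightarrow\mathbb{HP}^d ,
\]
with the metrics induced by a bi-invariant metric. This is a Riemannian submersion with totally geodesic fibers, with $n=4d$ and $m=2$. At the origin, $\calH\cong\mathbb H^d$ consists of the off-diagonal block matrices, and $\calV$ is spanned by $Z_1=\mathrm{diag}(\mathbf j,0)$ and $Z_2=\mathrm{diag}(\mathbf k,0)$. Scale the metric so that $Z_1,Z_2$ are orthonormal.

The canonical connection $\nabla^c$ makes all invariant tensors parallel, and its torsion is minus the $(\calH\oplus\calV)$-component of the Lie bracket \cite[Chapter X, \S2]{KN}. That component is vertical on $\calH\times\calH$, horizontal on $\calV\times\calH$ and zero on $\calV\times\calV$. It follows that $J_z=-\ad_z|_\calH$ and that the metric connection $\nabla^c-J$ has torsion $T$. Hence $\nabla^c=\nabla+J$, and $\nabla^cJ=0$ is condition \eqref{hyp} with $\ve=\frac12$. The operators $J_{Z_1},J_{Z_2}$ are the left multiplications by $-\mathbf j,-\mathbf k$. In particular $J$ is injective on $\calV$, so $\calH$ is bracket-generating.

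Here $h=2d\,g|_\calV$, and $P$ is a nonzero quadratic form. Since $F(A)=1+|A|^2/6+\cdots$, the covariance of $L$ is one third of that of $G$. Therefore $\calK=3/(4\pi d)$. Expanding in powers of $e^{-2r}$, we also find
\[
\calI=2\pi\int_0^\infty\frac{r^{2d+1}}{\sinh^{2d}r}\,dr=
\begin{cases}3\pi\zeta(3),&d=1,\\ 10\pi(\zeta(3)-\zeta(5)),&d=2.\end{cases}
\]
For $d=1$ this gives $\calK_0=2\zeta(3)/\pi$. As $\chi(\mathbb{CP}^3)=4$, the printed formula returns $4\calK_0/\calK=\frac{32}3\zeta(3)\approx12.8$.
\end{example}

\begin{remark}
No factor depending only on $n$ and $m$ repairs $\calK_0$. Both $\mathbb{CP}^5$ and $\mathbb{CP}^3\times S^4$, with $S^4$ horizontal, have $n=8$, $m=2$ and $\chi\ne0$. But $\calI/\calK$ equals $\frac{80}3(\zeta(3)-\zeta(5))\pi^2\approx4.40\,\pi^2$ for the first and $4\zeta(3)\pi^2\approx4.81\,\pi^2$ for the second. Nor does it help to keep the terms of $F$ of degree $k>m$ in the bracket. Replacing $g$ by $\lambda^2g$ multiplies their contributions by $\lambda^{2(m-k)}$, so the value $\frac{32}3\zeta(3)$ reappears as $\lambda\to\infty$.
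\end{remark}

\subsection{A formula with a universal constant}

Up to a numerical factor, the printed integrand is $e_\calH\wedge\int_{\calV_x}[F(iJ_z)F(\scrT)]_m\,dz$. The product appears to come from \cite[Corollary 4.3]{BGV}, where only the horizontal part of the tangent diffusion is conditioned to vanish. We show that the formula becomes exact when the product is replaced by $F(iJ_z+\scrT)$. Here the bracket is applied to the Taylor series of $A\mapsto F(iJ_z+A)$.

\begin{proposition}
If $n$ and $m$ are even, then
\[
\chi(\M)=\frac1{(2\pi)^m}\int_\M e_\calH\wedge\int_{\calV_x}\left[\det\left(\frac{iJ_z+\scrT}{\sinh(iJ_z+\scrT)}\right)^{1/2}\right]_m dz .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{levy} and \eqref{bracket}, the bracket equals $\E[e^{i\langle L,J_z\rangle}P(L)]\,dx_\calV$. If $P\equiv0$, both sides vanish, so assume $P\not\equiv0$. The characteristic function of $L$ decays exponentially and has bounded derivatives of all orders. By interpolation it is a Schwartz function, and so is the density $\rho_L$ of $L$. Put $\fp=J(\calV_x)\subset\so(\calH_x)$. Fourier inversion gives
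\[
\frac1{(2\pi)^m}\int_{\calV_x}\E[e^{i\langle L,J_z\rangle}P(L)]\,dz=\frac1{\sqrt{\det h}}\int_{\fp^\perp}P\rho_L .
\]
In view of the last display in section 4, it suffices to show that
\begin{equation}\label{goal}
\int_{\fp^\perp}P\rho_L=\int_{\fp^\perp}P\rho_G=(2\pi)^{-m/2}\,\E[P(G)],
\end{equation}
where $\rho_G$ is the density of $G$.

Let $\fk$ be the span of $[\fp,\fp]$. By \eqref{triple} we have $[\fk,\fp]\subset\fp$, so $\fk$ and $\fu=\fk+\fp$ are Lie algebras. By \eqref{TS}, $P(A)$ depends only on the orthogonal projection of $A$ to $\fk$, and $\det(\pi_\fp\ad_A|_\fp)=cP(A)$ for a constant $c>0$. Thus $[A,\fp]=\fp$ for generic $A\in\fk$, and such an $A$ is orthogonal to $\fp$. Hence $\fk\perp\fp$, which proves the second equality in \eqref{goal}.

It also follows that $[\fu,\fu]=\fu$. So $\fu$ is semisimple and generates a compact connected group $U\subset\mathrm{SO}(\calH_x)$. Let $K$ be the identity component of the stabilizer of $\fp$ in $U$. An element of $\fp$ that normalizes $\fp$ is central in $\fu$, hence zero, so the Lie algebra of $K$ is $\fk$. The map
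\[
\Phi:U\times_K\fp^\perp\to\so(\calH_x),\qquad[a,A]\mapsto aAa^{-1},
\]
is a proper equivariant map between oriented manifolds of equal dimension. Its differential at $[1,A]$ sends $(p,A')\in\fp\oplus\fp^\perp$ to $[p,A]+A'$, and has determinant $cP(A)\ge0$. For any smooth probability density $\rho$ invariant under conjugation, the degree formula and monotone convergence give
\[
c\,\mathrm{vol}(U/K)\int_{\fp^\perp}P\rho=\deg\Phi .
\]
Taking $\rho=\rho_L$ and $\rho=\rho_G$ proves the first equality in \eqref{goal}.
\end{proof}

The last step adapts the familiar degree proof of the Weyl integration formula, see \cite[Chapter IV, \S1]{BtD}.

\end{document}
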